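# Minimax optimal estimation of smooth densities using the perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perceptron density estimator of Gerber, Jiang, Polyanskiy and Sun returns the member of a given class that best matches the sample on halfspaces. Over a Sobolev ball of smoothness $\beta$ in $\mathbb R^d$, they bounded its total variation risk by $n^{-\beta/(2\beta+d+1)}$. We prove that the same estimator attains the minimax rate $n^{-\beta/(2\beta+d)}$ for every $\beta>0$ and $d\ge1$, with no logarithmic factor and no further assumption on the density. So does the minimizer of the generalized energy distance of any fixed order $\gamma\in(0,2)$ with $\gamma\le d$. For Gaussian mixtures we improve their bound in every dimension. In dimension one we find the exact order of the risk, $(\log n)^{3/4}(\log\log n)^{-1/4}n^{-1/2}$, which is not minimax optimal.

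## 1 Introduction

Adversarial methods select a distribution by asking a restricted family of tests to tell it apart from the data. How much accuracy does the restriction cost? Gerber, Jiang, Polyanskiy and Sun [GJPS] studied this question for the family $\mathcal H$ of closed halfspaces. Let $\nu_n$ be the empirical measure of $n$ i.i.d. observations from $\nu\in\mathcal G$. Their estimator is

$$\tilde\nu\in\arg\min_{\mu\in\mathcal G}\overline{d_H}(\mu,\nu_n),\qquad \overline{d_H}(\mu,\mu')=\sup_{A\in\mathcal H}|\mu(A)-\mu'(A)|.\tag{1.1}$$

Two classes $\mathcal G$ are considered. The first, $\mathcal P_S=\mathcal P_S(\beta,d,C)$, consists of the probability densities on the unit ball $\mathbb B\subset\mathbb R^d$ with Sobolev seminorm $\|p\|_{\beta,2}\le C$. The second, $\mathcal P_G(d)$, consists of the mixtures $\tau*\mathcal N(0,I_d)$ with $\tau$ supported on $\mathbb B$. Theorem 1 of [GJPS] bounds the total variation risk over these classes by constant multiples of

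$$n^{-\frac{\beta}{2\beta+d+1}}\qquad\text{and}\qquad \frac{(\log n)^{(d+1)/2}}{\sqrt n}.\tag{1.2}$$

The minimax rate over $\mathcal P_S$ is $n^{-\beta/(2\beta+d)}$ when $C$ is large enough [IK]. To approach it, [GJPS] change the discriminator. Our main result is that no change is needed.

**Theorem 1.** *For any $\beta>0$, $d\ge1$ and $C>0$ there is a finite $C_1=C_1(\beta,d,C)$ with the following property. Let $\eta\ge0$, and let $\tilde\nu\in\mathcal P_S$ be any estimator with $\overline{d_H}(\tilde\nu,\nu_n)\le\min_{\mu\in\mathcal P_S}\overline{d_H}(\mu,\nu_n)+\eta$. Then*

$$\sup_{\nu\in\mathcal P_S}\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\le C_1\Big(n^{-\frac{\beta}{2\beta+d}}+\eta^{\frac{2\beta}{2\beta+d+1}}\Big).$$

*The same bound holds for the $L^2$ distance between the densities.*

Thus (1.1) is minimax optimal, and so is any minimizer computed to accuracy $\eta=n^{-\frac12-\frac1{4\beta+2d}}$. Taking $\eta=n^{-1/2}$ recovers the first bound in (1.2). The true density may vanish, may be unbounded, and may lie on the boundary of the Sobolev ball.

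The method also applies to the generalized energy distance [SR], defined for $\gamma\in(0,2)$ by

$$\mathcal E_\gamma^2(\mu,\mu')=-\iint\|x-y\|^\gamma\,d(\mu-\mu')(x)\,d(\mu-\mu')(y).$$

For its minimizer, [GJPS, Section 4.1] give the rate $n^{-\beta/(2\beta+d+\gamma)}$, and $(\log n/n)^{\beta/(2\beta+d)}$ when $\gamma=1/\log n$.

**Theorem 2.** *Fix $\gamma\in(0,2)$ with $\gamma\le d$. Theorem 1 holds with $\mathcal E_\gamma$ in place of $\overline{d_H}$, with $\eta^{2\beta/(2\beta+d+\gamma)}$ as the second term, and with $C_1$ depending also on $\gamma$.*

For Gaussian mixtures the second bound in (1.2) can be improved as well, but here the analogue of Theorem 1 is false.

**Theorem 3.** *Let $\tilde\nu$ be any minimizer in (1.1) with $\mathcal G=\mathcal P_G(d)$, and let $n$ be large.*

*(i) For every $d\ge1$,*
$$\sup_{\nu\in\mathcal P_G(d)}\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\lesssim\frac1{\sqrt n}\Big(\frac{\log n}{\log\log n}\Big)^{\frac{d+1}2}.$$

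*(ii) For $d=1$,*
$$\sup_{\nu\in\mathcal P_G(1)}\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\asymp\frac{(\log n)^{3/4}}{(\log\log n)^{1/4}\sqrt n}.$$

Other estimators have risk $O(\sqrt{\log n/(n\log\log n)})$ over $\mathcal P_G(1)$, even in Hellinger distance [CW, HM]. So (ii) shows that the perceptron is not minimax optimal for this class.

Let us explain where the gain in Theorem 1 comes from. The proof of (1.2) compares $\tilde\nu$ with the truth $\nu$, which is at distance of order $n^{-1/2}$ from $\nu_n$. It then applies a comparison inequality between $\mathsf{TV}$ and $\overline{d_H}$ whose exponent is tight. But some smooth densities fit the sample much better than the truth does. With $h=n^{-1/(2\beta+d)}$, we construct one at distance of order $\sqrt{h/n}$ from $\nu_n$. At this distance the same comparison inequality gives

$$\big(\sqrt{h/n}\big)^{\frac{2\beta}{2\beta+d+1}}=h^\beta,$$

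which is the minimax rate.

### 1.1 Contributions

Three difficulties stand between this outline and Theorem 1.

1. The competing density must be nonnegative. We perturb $\nu$ multiplicatively, after averaging the noise over a partition that few halfspaces cut.
2. A union bound over halfspaces costs a logarithm. We remove it by a partial colouring argument, applied at each spatial scale and each level of the density. Together with the first step this gives our main technical result, Theorem 4.
3. The competitor may lie outside the Sobolev ball. Proposition 1 shows, by uniform convexity, that a family of such competitors still controls the minimizer.

Theorem 3(ii) rests on a different mechanism. The minimizer equioscillates around the empirical distribution function, and the oscillations add up in total variation.

### 1.2 Related Work

To our knowledge, the bounds of [GJPS] are the best previously known for these estimators. Lemma 1 below is their comparison inequality. Minimum distance estimators with sets adapted to the model go back to Yatracos [Yat]; see [CL] for a recent Hellinger version. The optimal or near-optimal guarantees for GANs in [BMNPS, SAL] use discriminator networks that grow with $n$.

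It is known that smoothed empirical measures can lie within $o(n^{-1/2})$ of $\nu_n$ in weak norms; see [GN, Sri]. The Kolmogorov distance to $\nu_n$ has also been used to select bandwidths [Mil]. A one-dimensional Gaussian precedent for the absence of a logarithm in Theorem 4 is the energy of the taut string around a Wiener process [LS].

Our colouring step adapts ideas from discrepancy theory. Chaining with partial colourings for halfspaces is due to Matoušek [Mat95]. The use of Šidák's inequality follows [Gia], and the projection of a Gaussian vector onto a convex body follows [Rot].

For mixtures, the minimum Kolmogorov distance estimator appears in [DK]. Section 5 borrows the dual certificate and zero counting from the theory of the nonparametric MLE [Lin, PW], and moment comparison from [WY].

### 1.3 Notation

We identify distributions with their densities and write $\mu(f)=\int f\,d\mu$. For a function $g$, $g\nu$ is the measure with density $g$ relative to $\nu$. Throughout, $z=\nu_n-\nu$, and $p$ is the density of $\nu$.

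We set $\hat f(\omega)=\int e^{-i\langle x,\omega\rangle}f(x)\,dx$ and $\|f\|_{u,2}^2=\int\|\omega\|^{2u}|\hat f(\omega)|^2d\omega$ for $u\in\mathbb R$. The usual Sobolev space is $H^\beta$. Since $|\hat p|\le1$, the class $\mathcal P_S$ is bounded in $H^\beta$. For a signed measure $\xi$, let $\|\xi\|_{\mathcal H}=\sup_{A\in\mathcal H}|\xi(A)|$. The standard normal density is $\phi$. The constants in $\lesssim$, $\asymp$, $O(\cdot)$, and the constants $c>0$, depend only on $\beta,d,C,\gamma$.

Both classes are compact in $L^1$, so the minima in (1.1) exist. In [GJPS] the Sobolev constraint is strict. If that class is non-empty, convexity shows that the infimum over it equals our minimum, so our theorems cover that convention too.

### 1.4 Structure

Section 2 introduces the weak norms and a smoothing operator. Section 3 proves the main approximation theorem, and Section 4 deduces Theorems 1 and 2. Section 5 proves Theorem 3, and Section 6 concludes. Appendix A states the published results (F1)–(F6) that we use. Appendix B proves three technical lemmas.

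## 2 Weak Norms and Smoothing

### 2.1 The Two Norms

In Sections 2–4 we fix $\nu\in\mathcal P_S$ and treat two cases together.

- In the *perceptron case*, $\|\xi\|_*=\|\xi\|_{\mathcal H}$ and $\gamma=1$.
- In the *energy case*, $\|\xi\|_*^2=-\iint\|x-y\|^\gamma d\xi(x)d\xi(y)$ with $\gamma\le d$. This is a Hilbert norm on compactly supported signed measures of total mass zero.

In both cases $\mathbb E\|z\|_*\lesssim n^{-1/2}$, by (F2) or by independence. Set

$$s=\frac{d+\gamma}2\ge\gamma,\qquad \kappa=\frac\beta{\beta+s},\qquad h=n^{-\frac1{2\beta+d}}.$$

**Lemma 1** ([GJPS]). *If $f\in H^\beta$ is a difference of two probability densities on $\mathbb B$, then $\|f\|_1\lesssim\|f\|_2\lesssim\|f\|_*^\kappa\,\|f\|_{\beta,2}^{1-\kappa}$.*

*Proof.* The Fourier form of the energy distance is $\mathcal E_\gamma\asymp\|f\|_{-s,2}$, and $\mathcal E_1\lesssim\overline{d_H}$ for measures on $\mathbb B$ [GJPS, Sections 2.1–2.2]. Hence $\|f\|_{-s,2}\lesssim\|f\|_*$ in both cases. Hölder's inequality gives $\|\hat f\|_2\le\|f\|_{-s,2}^\kappa\|f\|_{\beta,2}^{1-\kappa}$. ∎

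### 2.2 Smoothing Relative to the Truth

Fix a smooth $\chi\ge0$, compactly supported in $(-1,1)^d$, with $\sum_{m\in\mathbb Z^d}\chi(x-m)=1$. For $\ell>0$ put $\chi_m(x)=\chi(x/\ell-m)$ and

$$S_\ell g=\sum_{m:\ \nu(\chi_m)>0}\frac{\nu(\chi_mg)}{\nu(\chi_m)}\,\chi_m .$$

On $L^2(\nu)$ this operator is self-adjoint, preserves positivity, and fixes constants. It therefore preserves $\nu$-means, contracts the supremum norm, and satisfies $(S_\ell g)^2\le S_\ell(g^2)$. The value $S_\ell g(x)$ depends only on $g$ within distance $2\sqrt d\,\ell$ of $x$. In particular, for a halfspace $A$,

$$S_\ell\mathbf 1_A=\mathbf 1_A\quad\nu\text{-a.e. outside a slab of width }O(\ell)\text{ around }\partial A.\tag{2.1}$$

We measure the size of a multiplicative perturbation by

$$[g]=\|g\|_\infty+\|gp\|_{\beta,2}.$$

**Lemma 2.** *For every bounded $g$ and every $\ell>0$,*

$$[S_\ell g]\lesssim\|g\|_\infty+\ell^{-\beta-d/2}\Big(\sum_m\nu(\chi_mg)^2\Big)^{1/2}\le\|g\|_\infty+\ell^{-\beta}\|gp\|_2 .$$

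The proof is in Appendix B.1. It needs no lower bound on $p$.

## 3 Main Approximation: Fitting the Sample Below the Parametric Rate

The following K-functional balances closeness to the sample against the size of the perturbation:

$$K(t)=\inf\big\{\|z-g\nu\|_*+t^{\beta+s}[g]\ :\ g\text{ bounded},\ \nu(g)=0\big\}.$$

By separability of $L^1(\nu)\times\mathbb R$, the infimum may be taken over a fixed countable set, so $K(t)$ is measurable.

**Theorem 4.** *In both cases, $\mathbb E K(t)\lesssim\sqrt{t^\gamma/n}$ for all $t\ge h$.*

For $t>1/2$, take $g=0$. So assume $h\le t\le1/2$, and set $r=\lceil t^{-\beta-d}\rceil$. Then

$$r\log r\lesssim t^{-2\beta-d}\le n.\tag{3.1}$$

In each case we will choose functions $w_1,\dots,w_q\ge0$, with $q\le r$, such that $\sum_kw_k=1$ and $1/r\le\nu(w_k)\le2/r$. Define

$$\Pi f=\sum_k\frac{\nu(w_kf)}{\nu(w_k)}w_k,\qquad G=\sum_k\frac{z(w_k)}{\nu(w_k)}w_k,\qquad\Lambda=r\max_k|z(w_k)|.$$

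Then $\nu(G)=0$, $\|G\|_\infty\le\Lambda$, and $\nu(Gf)=z(\Pi f)$ for every bounded $f$. By (F2) and (3.1),

$$\mathbb E\Lambda\lesssim\sqrt{r\log r/n}\lesssim t^{-\beta-d/2}n^{-1/2}\le1.\tag{3.2}$$

### 3.1 The Energy Distance

We partition $\mathbb B$, up to a $\nu$-null set, into sets $C_r,C_{r-1},\dots,C_1$ of mass $1/r$, chosen in this order. When $C_k$ is chosen, the unused mass is $k/r$. Cut $[-1,1]^d$ into $\lfloor k^{1/d}\rfloor^d\le k$ equal cubes. One of them contains unused mass at least $1/r$, and we choose $C_k$ inside it. Thus $\operatorname{diam}C_k\lesssim k^{-1/d}$.

Take $w_k=\mathbf 1_{C_k}$ and $g=S_tG$, so that $\nu(g)=0$. The probability measure $\mu_k=(rS_t\mathbf 1_{C_k})\nu$ is supported within distance $O(t)$ of $C_k$, and $\frac1r\sum_k\mu_k=\nu$. If $k(x)$ is the index of the cell containing $x$, then

$$z-g\nu=\frac1n\sum_{i=1}^n\big(\delta_{X_i}-\mu_{k(X_i)}\big).$$

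The summands are independent and centred. For $x\in C_k$ we have $\|\delta_x-\mu_k\|_*^2\lesssim(k^{-1/d}+t)^\gamma$. Since $\gamma\le d$,

$$\mathbb E\|z-g\nu\|_*^2\lesssim\frac{r^{-\gamma/d}\log r+t^\gamma}n\lesssim\frac{t^\gamma}n .$$

Next, let $\chi_m$ be the bumps at scale $t$. We have $\nu(\chi_mG)=z(\Pi\chi_m)$ and $0\le\Pi\chi_m\le1$, so $\mathbb E\,\nu(\chi_mG)^2\le\nu(\chi_m)/n$. Lemma 2 and (3.2) give $\mathbb E[g]\lesssim t^{-\beta-d/2}n^{-1/2}$. Multiplying by $t^{\beta+s}$ proves Theorem 4 in the energy case. ∎

### 3.2 The Perceptron Discrepancy

We need two lemmas, proved in Appendices B.2 and B.3. The first supplies the $w_k$.

**Lemma 3.** *The functions $w_k$ can be chosen so that, for every halfspace $A$, at most $O(r^{1-1/d})$ indices $k$ satisfy $0<\nu(w_k\mathbf 1_A)<\nu(w_k)$.*

The second is the colouring step.

**Lemma 4.** *Let $Z\sim\mathcal N(0,I_q)$ and $0<b\le D$. Let $T\subset\mathbb R^q$ lie in the ball of radius $b$ about the origin. Suppose that for each $\delta\in(0,D]$ the set $T$ contains a $\delta$-net of itself of size $O((D/\delta)^{2d})$. Then for every $\lambda>0$ and $L\ge1$ there is a random vector $\theta$ with*

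$$\sup_{v\in T}|\langle Z-\theta,v\rangle|\lesssim\lambda,\qquad\|Z-\theta\|_\infty\le L,\qquad\mathbb E\|\theta\|^2\lesssim(D/\lambda)^{2d}e^{-\lambda/(4b)}+qe^{-L^2/2}.$$

*Proof of Theorem 4 in the perceptron case.* We may drop the constraint $\nu(g)=0$. Indeed, some halfspace contains $\mathbb B$, so $|\nu(g)|\le\|z-g\nu\|_{\mathcal H}$. Replacing $g$ by $g-\nu(g)$ therefore increases the objective by at most a constant factor. Hence

$$K(t)\lesssim\|z-G\nu\|_{\mathcal H}+\mathcal N(G),\qquad\mathcal N(f):=\inf_g\big\{\|(f-g)\nu\|_{\mathcal H}+t^{\beta+s}[g]\big\},$$

and $\mathcal N$ is a seminorm on bounded functions.

**Step 1: averaging over the partition.** We have $(z-G\nu)(A)=z(u_A)$, where

$$u_A=\mathbf 1_A-\Pi\mathbf 1_A=\sum_kw_k\Big(\mathbf 1_A-\frac{\nu(w_k\mathbf 1_A)}{\nu(w_k)}\Big).$$

Here $|u_A|\le1$, and only the indices counted in Lemma 3 contribute $\nu$-a.e. So $\nu(u_A^2)\lesssim r^{-1/d}$. For any probability measure $Q$, Jensen's inequality gives

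$$\|u_A-u_{A'}\|_{L^2(Q)}^2\le2Q(A\triangle A')+2Q(\Pi\mathbf 1_{A\triangle A'}).$$

The right side is the mass of $A\triangle A'$ under a measure of total mass $4$. By (F1), the class $\{u_A\}$ has $L^2(Q)$ covering numbers $O(\delta^{-2d})$. Now (F2) and (3.1) yield

$$\mathbb E\|z-G\nu\|_{\mathcal H}\lesssim r^{-1/(2d)}\sqrt{\log r/n}\lesssim\sqrt{t/n}.$$

**Step 2: passing to Gaussian noise.** Let $V(x)=(w_k(x)/\sqrt{\nu(w_k)})_{k\le q}$. For $u\in\mathbb R^q$ define the function $Ju=\langle u,V(\cdot)\rangle$. Jensen's inequality gives $(Ju)^2\le\sum_ku_k^2w_k/\nu(w_k)$. Consequently

$$\nu((Ju)^2)\le\|u\|^2,\qquad\nu_n((Ju)^2)\le(1+\Lambda)\|u\|^2,\qquad\|Ju\|_\infty\le\sqrt r\,\|u\|_\infty.\tag{3.3}$$

Note that $G=J(z(V))$. Gaussian symmetrization gives

$$\mathbb E\mathcal N(G)\lesssim\mathbb E\,\mathcal N\Big(J\,\frac1n\sum_i\zeta_iV(X_i)\Big),$$

where the $\zeta_i$ are independent standard normal variables. Given the sample, the vector inside is Gaussian, with covariance at most $(1+\Lambda)I_q/n$ by (3.3). The mean of a seminorm of a centred Gaussian vector increases with the covariance. By (3.2), it follows that

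$$\mathbb E\mathcal N(G)\lesssim n^{-1/2}\,\mathbb E\mathcal N(\Gamma),\qquad\Gamma=JZ,\quad Z\sim\mathcal N(0,I_q).$$

It remains to find a random $g$ with

$$\mathbb E\|(\Gamma-g)\nu\|_{\mathcal H}\lesssim\sqrt t\qquad\text{and}\qquad\mathbb E[g]\lesssim t^{-\beta-d/2}.\tag{3.4}$$

**Step 3: levels and scales.** Let $E_0=\{p\le1\}$, let $E_i=\{2^{i-1}<p\le2^i\}$ for $i\ge1$, and put $m_i=\nu(E_i)$. The Sobolev embedding $H^\beta\subset L^{2+4\beta/d}$ holds because $\frac d{2d+4\beta}>\frac12-\frac\beta d$. It gives

$$m_i^d\lesssim2^{-i(d+4\beta)}.\tag{3.5}$$

Put $\epsilon=\beta/(2\beta+d)$ and $L=\lceil\log_2(r/t)\rceil\asymp\log(1/t)$. For $0\le i,j\le L$, omitting levels with $m_i=0$, define

$$\ell_{ij}=t\,2^{-(1+\epsilon)i-j},\qquad\lambda_{ij}=\sqrt t\,2^{-\epsilon i/2-j/4},$$

$$\Delta_{i0}=S_{\ell_{i0}},\qquad\Delta_{ij}=S_{\ell_{ij}}-S_{\ell_{i,j-1}}\quad(j\ge1).$$

Let $J^*:L^2(\nu)\to\mathbb R^q$ be the adjoint of $J$. It is a contraction by (3.3). Set $v_A=J^*(\mathbf 1_{E_i}\Delta_{ij}\mathbf 1_A)$ and $T_{ij}=\{v_A:A\in\mathcal H\}$. Since $\Delta_{ij}$ is self-adjoint,

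$$\int_A\Delta_{ij}(\mathbf 1_{E_i}Ju)\,d\nu=\langle u,v_A\rangle\qquad(u\in\mathbb R^q).\tag{3.6}$$

We check the hypotheses of Lemma 4 for $T_{ij}$ with $D=\sqrt{m_i}$. For any $\ell$,

$$\int_{E_i}\big(S_\ell(\mathbf 1_A-\mathbf 1_{A'})\big)^2d\nu\le\int_{E_i}S_\ell\mathbf 1_{A\triangle A'}\,d\nu=\int_{A\triangle A'}S_\ell\mathbf 1_{E_i}\,d\nu .$$

The measure $(S_\ell\mathbf 1_{E_i})\nu$ has mass $m_i$. So $\|v_A-v_{A'}\|^2$ is at most the mass of $A\triangle A'$ under a measure of total mass at most $4m_i$. By (F1), $T_{ij}$ has the required nets.

Since $|\Delta_{ij}\mathbf 1_A|\le1$, we always have $\|v_A\|\le D$. For $j\ge1$, (2.1) shows that $\Delta_{ij}\mathbf 1_A$ vanishes outside a slab of width $O(\ell_{ij})$. As $p\le2^i$ on $E_i$ and $p$ is supported on $\mathbb B$,

$$\|v_A\|^2\lesssim2^i\ell_{ij}=2^{-j/2}\lambda_{ij}^2\qquad(j\ge1).$$

Lemma 4 with $\lambda=\lambda_{ij}$ now gives vectors $\theta_{ij}$ such that

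$$\sup_{v\in T_{ij}}|\langle Z-\theta_{ij},v\rangle|\lesssim\lambda_{ij},\qquad\|Z-\theta_{ij}\|_\infty\le L,\qquad\mathbb E\|\theta_{ij}\|^2\lesssim\Big(\frac{m_i}{\lambda_{ij}^2}\Big)^de^{-c2^{j/4}}+re^{-L^2/2}.\tag{3.7}$$

We define $g=\sum_{i,j\le L}\Delta_{ij}(\mathbf 1_{E_i}J\theta_{ij})$.

**Step 4: the fit.** Telescoping in $j$ gives

$$\Gamma-g=\sum_{i,j\le L}\Delta_{ij}\big(\mathbf 1_{E_i}J(Z-\theta_{ij})\big)+\sum_{i\le L}(I-S_{\ell_{iL}})(\mathbf 1_{E_i}\Gamma)+\Gamma\,\mathbf 1_{\{p>2^L\}}.$$

Integrate this against $\nu$ over a halfspace.

- By (3.6) and (3.7), the first sum contributes $O(\sum_{i,j}\lambda_{ij})=O(\sqrt t)$.
- By self-adjointness and (2.1), the second contributes $O(\|\Gamma\|_\infty\sum_i2^i\ell_{iL})=O(2^{-L}\|\Gamma\|_\infty)$.
- The third contributes at most $2^{-L}\|p\|_2^2\|\Gamma\|_\infty$.

Since $\mathbb E\|\Gamma\|_\infty\le r$ and $2^{-L}r\le t$, the first bound in (3.4) follows.

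**Step 5: the cost.** By Lemma 2, (3.3) and the bound $p\le2^i$ on $E_i$,

$$[g]\lesssim\sum_{i,j\le L}\Big(\sqrt r\,\|\theta_{ij}\|_\infty+\ell_{ij}^{-\beta}2^{i/2}\|\theta_{ij}\|\Big).$$

We have $\mathbb E\|\theta_{ij}\|_\infty\le L+\mathbb E\|Z\|_\infty\lesssim L$. So the first terms contribute $O(\sqrt r\,L^3)=O(t^{-\beta-d/2})$ in expectation. For the second terms, (3.5) and the identity $\epsilon(2\beta+d)=\beta$ give

$$\ell_{ij}^{-2\beta}\,2^i\Big(\frac{m_i}{\lambda_{ij}^2}\Big)^d\lesssim t^{-2\beta-d}\,2^{(1-d-\beta)i}\,2^{(2\beta+d/2)j}.$$

Also $\ell_{ij}^{-2\beta}2^ir\le2^{O(L)}$. By (3.7),

$$\mathbb E\,\ell_{ij}^{-\beta}2^{i/2}\|\theta_{ij}\|\lesssim t^{-\beta-d/2}\,2^{-\beta i/2-j}+2^{O(L)}e^{-L^2/4}.$$

The sum over $i,j\le L$ is $O(t^{-\beta-d/2})$. This proves (3.4), and with it Theorem 4. ∎

## 4 Density Estimation

### 4.1 From Approximation to Estimation

The next statement is deterministic. Its competitors need not belong to $\mathcal P_S$. Put $a=s/(2\beta)$, so that $a\kappa=(1-\kappa)/2$.

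**Proposition 1.** *Let $B>0$. Suppose that for each $R\in\{1,\frac12,\frac14,\dots\}$ there is a probability density $\mu_R$ on $\mathbb B$ with*

$$\|\mu_R-\nu\|_{\beta,2}\le R,\qquad\|\mu_R-\nu_n\|_*\le BR^{-a}.$$

*If $\tilde\nu\in\mathcal P_S$ minimizes $\|\cdot-\nu_n\|_*$ over $\mathcal P_S$ up to an additive error $\eta$, then $\|\tilde\nu-\nu\|_2\lesssim(B+\eta)^\kappa$.*

*Proof.* Replacing $B$ by $B+\eta$, assume $B\ge\eta$. By Lemma 1,

$$\|\mu_R-\mu_{R/2}\|_2\lesssim(BR^{-a})^\kappa R^{1-\kappa}=B^\kappa R^{(1-\kappa)/2}.$$

Lemma 1 also shows that $\mu_R\to\nu$ in $L^2$ as $R\to0$. Summing the geometric series gives $\|\mu_R-\nu\|_2\lesssim B^\kappa$ for every $R$. It thus suffices to find one $R$ with $\|\tilde\nu-\mu_R\|_2\lesssim B^\kappa$.

Let $\rho=\|\tilde\nu-\nu_n\|_*$. If $\rho\le3B$, take $R=1$ and apply Lemma 1. Otherwise let $R$ be the smallest admissible value with $3BR^{-a}<\rho$. Then $\rho\le3\cdot2^aBR^{-a}$, so $\|\tilde\nu-\mu_R\|_*\lesssim BR^{-a}$. The midpoint $\bar\mu=(\tilde\nu+\mu_R)/2$ satisfies

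$$\|\bar\mu-\nu_n\|_*\le\tfrac12(\rho+BR^{-a})<\rho-BR^{-a}\le\rho-\eta .$$

Hence $\bar\mu\notin\mathcal P_S$. Since $\bar\mu$ is a probability density on $\mathbb B$, this forces $\|\bar\mu\|_{\beta,2}>C$. The parallelogram law now gives

$$\|\tilde\nu-\mu_R\|_{\beta,2}^2\le2C^2+2(C+R)^2-4C^2\lesssim R .$$

By Lemma 1, $\|\tilde\nu-\mu_R\|_2\lesssim(BR^{-a})^\kappa R^{(1-\kappa)/2}=B^\kappa$. ∎

### 4.2 Proof of Theorem 1 and Theorem 2

Let $\delta_n=h^{\beta+s}=\sqrt{h^\gamma/n}$, and set

$$\alpha=\frac{s(\beta+s)}{2\beta+s},\qquad\alpha'=\beta+s-\alpha,\qquad Y=1+\sum_{j\ge0}\frac{K(2^jh)}{2^{j\alpha}\delta_n}.$$

Then $\alpha/\alpha'=a$ and $\alpha>s/2\ge\gamma/2$. Theorem 4 gives $\mathbb EK(2^jh)\lesssim2^{j\gamma/2}\delta_n$, so $\mathbb EY\lesssim1$.

Since $K(2^jh)<Y2^{j\alpha}\delta_n$, there are functions $g_j$ with $\nu(g_j)=0$ and

$$\|z-g_j\nu\|_*\le Y2^{j\alpha}\delta_n,\qquad[g_j]\le Y2^{-j\alpha'}.$$

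Given $R\le1$, take the least $j\ge0$ with $Y2^{-j\alpha'}\le R$. Then $2^{j\alpha'}\le2^{\alpha'}Y/R$. Put $\mu_R=(1+g_j)\nu$. This is a probability density on $\mathbb B$, because $\|g_j\|_\infty\le1$ and $\nu(g_j)=0$.

The hypotheses of Proposition 1 hold with $B=2^\alpha Y^{1+a}\delta_n$. As $(1+a)\kappa=(1+\kappa)/2\le1$ and $\delta_n^\kappa=h^\beta$, we obtain

$$\mathsf{TV}(\tilde\nu,\nu)\lesssim\|\tilde\nu-\nu\|_2\lesssim Yh^\beta+\eta^\kappa .$$

Taking expectations proves both theorems. ∎

## 5 Suboptimality for Gaussian Mixtures

In this section $\nu=\tau*\phi$, and $\tilde\nu=\tilde\tau*\phi$ is a minimizer in (1.1). Let $k$ be the least integer with $k!\ge n^2$, so that $k\sim2\log n/\log\log n$.

### 5.1 Upper Bound — All Dimensions

Let $V_j$ be the space of functions $P\phi$, with $P$ a polynomial of degree at most $j$. It is spanned by the Hermite functions of degree at most $j$. Their recurrences show that

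$$x_i\text{ and }\partial_i\text{ map }V_j\text{ into }V_{j+1}\text{ with }L^2\text{ operator norm at most }\sqrt{2(j+1)}.\tag{5.1}$$

**Lemma 5.** *We can write $\tilde\nu-\nu=f+e$, where $f\in V_k$, $\int f=0$ and $\|e\|_1\le2/n$. Moreover,*

$$\|f\|_1\lesssim k^{d/4}\|f\|_2,\qquad\|f\|_2\lesssim k^{(d+2)/4}\|f\|_{\mathcal H}.$$

*Proof.* Expand $\phi(x-\theta)/\phi(x)=\sum_\alpha\theta^\alpha\mathrm{He}_\alpha(x)/\alpha!$ in Hermite polynomials. The parts of different degrees are orthogonal in $L^2(\phi)$, and the part of degree $j$ has squared norm $\|\theta\|^{2j}/j!$. Truncate at degree $k$ and integrate against $\tilde\tau-\tau$. Since $\sum_{j>k}1/j!\le1/k!$, this gives the decomposition.

By Cauchy–Schwarz and (5.1),

$$\|f\|_1\lesssim k^{d/4}\big\|(1+\|x\|^2/k)^{d/2}f\big\|_2\lesssim k^{d/4}\|f\|_2 .$$

Let $s=(d+1)/2$. Hölder's inequality gives $\|f\|_2^{1+s}\lesssim\|f\|_{-s,2}\|f\|_{1,2}^s$. Hence $\|f\|_2\lesssim k^{s/2}\|f\|_{-s,2}$ by (5.1).

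For a unit vector $v$, let $F_v(b)=\int_{\langle v,x\rangle\ge b}f$. Plancherel's theorem in polar coordinates gives $\|f\|_{-s,2}^2\asymp\int_{\mathbb S^{d-1}}\|F_v\|_2^2\,dv$. As $\int f=0$, each $F_v$ lies in the one-dimensional version of $V_{k-1}$. By (5.1), at least half of $\|F_v\|_2^2$ comes from $|b|\le2\sqrt k$. So $\|F_v\|_2^2\le8\sqrt k\,\|f\|_{\mathcal H}^2$, and the last claim follows. ∎

Minimality gives $\|\tilde\nu-\nu\|_{\mathcal H}\le2\|z\|_{\mathcal H}$. By Lemma 5, $\mathsf{TV}(\tilde\nu,\nu)\lesssim k^{(d+1)/2}(\|z\|_{\mathcal H}+1/n)$. Theorem 3(i) follows from (F2).

### 5.2 The Structure of the Minimizer

From now on $d=1$. Let $F,\tilde F,F_n$ be the distribution functions of $\nu,\tilde\nu,\nu_n$. Put $U=F_n-F$ and $\rho=\|F_n-\tilde F\|_\infty$. Let $N\le\infty$ be the number of support points of $\tilde\tau$. Write $\Theta$ for the supremum of $|z(A)|$ over unions $A$ of at most $k+1$ intervals. By (F2), $\mathbb E\Theta\lesssim\sqrt{k/n}$.

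Order the sample as $x_1<\dots<x_n$, and put $y_i=(2i-1)/(2n)$. For every continuous distribution function $F_\mu$,

$$\|F_n-F_\mu\|_\infty=\frac1{2n}+\max_i|y_i-F_\mu(x_i)| .$$

Set $\rho'=\rho-1/(2n)$.

**Lemma 6.** *If $\rho'>0$, then $N<\infty$ and there is $\lambda\in\mathbb R^n$ with $\sum_i|\lambda_i|=1$ such that:*

*(a) $y_i-\tilde F(x_i)=\rho'\operatorname{sign}\lambda_i$ whenever $\lambda_i\ne0$;*

*(b) $\rho\le1/n+\sum_i\lambda_iU(x_i)$;*

*(c) the function $w(\theta)=\sum_i\lambda_i\phi(x_i-\theta)$ has at least $N-2$ zeros in $(-1,1)$, and $\lambda$ has at least $N-2$ sign changes.*

*Proof.* The convex set $\{(y_i-F_\mu(x_i))_i:\mu\in\mathcal P_G(1)\}$ misses the open cube $(-\rho',\rho')^n$. Separating them gives $\lambda$ with $\sum_i|\lambda_i|=1$ and

$$\sum_i\lambda_i(y_i-F_\mu(x_i))\ge\rho'\qquad\text{for all }\mu\in\mathcal P_G(1).$$

Taking $\mu=\tilde\nu$ forces equality and gives (a). Taking $\mu=\nu$ gives (b).

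Let $\Phi$ be the normal distribution function. The function $\theta\mapsto\sum_i\lambda_i(y_i-\Phi(x_i-\theta))$ is at least $\rho'$ on $[-1,1]$, and its $\tilde\tau$-mean is $\rho'$. Its derivative $w$ therefore vanishes at every support point of $\tilde\tau$ in $(-1,1)$. Now (F5) gives $N<\infty$ and (c). ∎

### 5.3 Upper Bound — Dimension One

We first show that

$$\mathsf{TV}(\tilde\nu,\nu)\le2(\min\{N,k\}+1)\,\rho+\Theta+4/n.\tag{5.2}$$

If $N<\infty$, then $\tilde\tau-\tau$ has at most $2N$ sign changes. By (F5), the set where $\tilde\nu-\nu$ is positive is, up to a null set, a union of at most $N+1$ intervals. Also, the set $\{f>0\}$ from Lemma 5 is a union of at most $k+1$ intervals, and $\tilde\nu-\nu$ gives it mass at least $\mathsf{TV}(\tilde\nu,\nu)-4/n$. Use the first set if $N\le k$ and the second otherwise. Since $|(\tilde\nu-\nu_n)(I)|\le2\rho$ for every interval $I$, (5.2) follows.

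Next we show that many atoms force $\rho$ to be small. Suppose $\rho'>0$ and $m_0\le m\le\min\{N-2,k\}$, where $m_0$ is a large absolute constant. Put $\Omega=\sqrt m/20$.

The entire function $w$ satisfies $|w(\theta)|\le e^{(\operatorname{Im}\theta)^2/2}$ and has $m$ zeros in $[-1,1]$. Divide out these zeros and apply the maximum principle on the circle $|\theta|=\sqrt m$. This gives

$$|w(\theta)|\le\Big(\frac{2\Omega+1}{\sqrt m-1}\Big)^me^{m/2}\le e^{-m}\qquad(|\theta|\le2\Omega).$$

For real $u$ and $\omega$,

$$\sum_j\lambda_j\phi(x_j-u)e^{i\omega x_j}=e^{i\omega u-\omega^2/2}\,w(u+i\omega).$$

Integrate over $|u|\le\Omega$, and set $\vartheta(x)=\int_{-\Omega}^\Omega\phi(x-u)\,du$. We obtain

$$\Big|\sum_j\lambda_j\vartheta(x_j)e^{i\omega x_j}\Big|\le2\Omega e^{-m}\qquad(|\omega|\le\Omega).\tag{5.3}$$

Fix a real Schwartz function $\varphi$ of integral one whose Fourier transform is supported in $[-1,1]$. Let $U_\Omega(x)=\int U(x-u/\Omega)\varphi(u)\,du$. Decompose

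$$U=(1-\vartheta)U+\vartheta(U-U_\Omega)+\vartheta U_\Omega$$

in Lemma 6(b). Fourier inversion and (5.3) control the last term, and give

$$\rho\lesssim\Xi_m:=\frac1n+\|(1-\vartheta)U\|_\infty+\|U-U_\Omega\|_\infty+\Omega^2e^{-m}\|U\|_1 .$$

We bound the mean of each random term.

- We have $\mathbb E\|U\|_1\le\int\sqrt{F(1-F)/n}\lesssim n^{-1/2}$.
- On $|x|\le\Omega/2$ we have $1-\vartheta\lesssim1/\Omega$, while $\nu(|x|>\Omega/2)\lesssim1/\Omega$. Applying (F2) to half-lines gives $\mathbb E\|(1-\vartheta)U\|_\infty\lesssim\sqrt{\log\Omega/(\Omega n)}$.
- Since $p\le1$, applying (F2) to intervals gives $\mathbb E\sup_x|U(x)-U(x-u/\Omega)|\lesssim\sqrt{(1+|u|)\log\Omega/(\Omega n)}$. Integrating against $|\varphi|$ gives $\mathbb E\|U-U_\Omega\|_\infty\lesssim\sqrt{\log\Omega/(\Omega n)}$.

Thus $\mathbb E\Xi_m\lesssim m^{-1/4}\sqrt{\log m/n}$.

Choose $m$ as the largest power of two not exceeding $\min\{N-2,k\}$. If no such $m\ge m_0$ exists, use $\rho\le\|U\|_\infty$ instead. If $\rho'=0$, use $\rho=1/(2n)$. In all cases

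$$(\min\{N,k\}+1)\rho\lesssim\frac kn+\|U\|_\infty+\sum_{m_0\le2^j\le k}2^j\,\Xi_{2^j}.$$

By (5.2), $\mathbb E\,\mathsf{TV}(\tilde\nu,\nu)\lesssim k^{3/4}\sqrt{\log k/n}$. This is the upper bound in Theorem 3(ii).

### 5.4 Lower Bound — Dimension One

Let $\tau$ be uniform on $[-1,1]$. The first two claims below hold with probability tending to one.

**The minimizer has many atoms: $N\ge k/20$.** Suppose $\tilde\tau$ is supported on $\theta_1,\dots,\theta_N$, and let $Q(\theta)=\prod_j(\theta-\theta_j)^2$. A monic polynomial of degree $N$ has $L^1[-1,1]$ norm at least $2^{1-N}$ (Korkin–Zolotarev). Hence $\tau(Q)-\tilde\tau(Q)\ge4^{-N}$. The absolute values of the coefficients of $Q$ sum to at most $4^N$. So for some $j\le2N$, the $j$th moments of $\tau$ and $\tilde\tau$ differ by at least $16^{-N}$.

For $X\sim\mathcal N(\theta,1)$ with $|\theta|\le1$,

$$\mathbb E\,\mathrm{He}_j(X)=\theta^j,\qquad\mathbb E\,\mathrm{He}_j(X)^2=\sum_l\binom jl^2\theta^{2(j-l)}\,l!\le4^jj!.$$

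Cauchy–Schwarz therefore gives $\mathsf{TV}(\tilde\nu,\nu)\ge(4\cdot16^{3N}(2N)!)^{-1}$. If $N<k/20$, this exceeds $n^{-1/4}$ for large $n$. By Theorem 3(i) and Markov's inequality, that event has vanishing probability.

**The fit is not too good: $\rho\gtrsim k^{-1/4}\sqrt{\log k/n}$.** Let $\psi$ be the Meyer wavelet. It is a real Schwartz function with orthonormal integer translates, and $\hat\psi$ vanishes on $[-2,2]$. Put $\Omega=2\sqrt k$ and $\psi_j(x)=\psi(\Omega x-j)$ for $1\le j\le\Omega$.

Take $f$ from Lemma 5. By (5.1), $\|f^{(k)}\|_2\le(4k)^{k/2}\|f\|_2$. Since $\hat\psi_j$ vanishes on $[-4\sqrt k,4\sqrt k]$, Plancherel's theorem and Lemma 5 give

$$\Big|\int f\psi_j\Big|\le2^{-k}\|f\|_2\lesssim k2^{-k}\big(\|U\|_\infty+1/n\big).$$

Integration by parts gives $|(\nu_n-\tilde\nu)(\psi_j)|\le\rho\|\psi'\|_1$. Altogether,

$$\max_j|z(\psi_j)|\lesssim\rho+k2^{-k}\|U\|_\infty+1/n.\tag{5.4}$$

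By the coupling in (F6) and integration by parts, $\max_j|\sqrt n\,z(\psi_j)-W_j|=O_{\mathbb P}(n^{-1/2}\log n)$. Here $W$ is a centred Gaussian vector with covariances $\operatorname{Cov}_\nu(\psi_j,\psi_l)$.

The density $p$ is bounded, and it is bounded below on $[-2,2]$. So $|\nu(\psi_j)|\lesssim1/\Omega$ and $\operatorname{Var}W_j\lesssim1/\Omega$. Orthonormality gives $\operatorname{Var}(W_j-W_l)\gtrsim1/\Omega$ for $j\ne l$ and large $\Omega$. By (F6), $\max_jW_j\gtrsim\sqrt{\log\Omega/\Omega}$ with probability tending to one. The last two terms of (5.4) are negligible in comparison, which proves the claim. In particular $\rho'\ge\rho/2>0$.

**The oscillations add up.** Let $M=\lfloor k/20\rfloor-2$. By Lemma 6(a) and (c), there are $M+1$ ordered sample points at which $y_i-\tilde F(x_i)$ alternates between $\rho'$ and $-\rho'$. On the $M$ half-open intervals between them, $\nu_n-\tilde\nu$ alternates between $2\rho'$ and $-2\rho'$. Let $A$ be the union of those intervals on which it is positive. Then

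$$\mathsf{TV}(\tilde\nu,\nu)\ge(\nu_n-\tilde\nu)(A)-z(A)\ge2\lfloor M/2\rfloor\rho'-\Theta .$$

The first term is $\gtrsim k^{3/4}\sqrt{\log k/n}$, while $\Theta=O_{\mathbb P}(\sqrt{k/n})$. This gives the lower bound and completes the proof of Theorem 3. ∎

## 6 Conclusion

Over Sobolev balls, restricting the discriminator to halfspaces costs only a constant factor in risk. The extra dimension in the exponent of (1.2) disappears once the empirical objective is minimized accurately enough. Over one-dimensional Gaussian mixtures, the restriction costs a power of $\log n$.

We have not determined the exact logarithmic factor for Gaussian mixtures when $d\ge2$. Theorem 2 leaves out the case $d=1$, $\gamma\in(1,2)$. We have also made no attempt to track the dependence on $d$ or to reduce the cost of computing (1.1).

## References

[BMNPS] D. Belomestny, E. Moulines, A. Naumov, N. Puchkin, S. Samsonov. Rates of convergence for density estimation with generative adversarial networks. arXiv:2102.00199.

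[CCK] V. Chernozhukov, D. Chetverikov, K. Kato. Gaussian approximation of suprema of empirical processes. *Ann. Statist.* 42, 2014.

[CL] S. Compton, J. Li. Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more. arXiv:2606.11469.

[CW] J. Chen, Y. Wu. Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.

[DK] J. Deely, R. Kruse. Construction of sequences estimating the mixing distribution. *Ann. Math. Statist.* 39, 1968.

[Gia] A. Giannopoulos. On some vector balancing problems. *Studia Math.* 122, 1997.

[GJPS] P. R. Gerber, T. Jiang, Y. Polyanskiy, R. Sun. Density estimation using the perceptron. arXiv:2312.17701.

[GN] E. Giné, R. Nickl. Uniform central limit theorems for kernel density estimators. *Probab. Theory Related Fields* 141, 2008.

[Hau] D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory A* 69, 1995.

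[HM] S. Hundrieser, T. Manole. Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.

[IK] I. Ibragimov, R. Khas'minskii. Estimation of distribution density. *J. Soviet Math.* 21, 1983.

[Kar] S. Karlin. *Total Positivity.* Stanford University Press, 1968.

[KMT] J. Komlós, P. Major, G. Tusnády. An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* 32, 1975.

[Lin] B. Lindsay. The geometry of mixture likelihoods: a general theory. *Ann. Statist.* 11, 1983.

[LS] M. Lifshits, E. Setterqvist. Energy of taut strings accompanying Wiener process. arXiv:1405.1651.

[Mat92] J. Matoušek. Efficient partition trees. *Discrete Comput. Geom.* 8, 1992.

[Mat95] J. Matoušek. Tight upper bounds for the discrepancy of half-spaces. *Discrete Comput. Geom.* 13, 1995.

[Mat99] J. Matoušek. *Geometric Discrepancy.* Springer, 1999.

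[Mau] B. Maurey. Some deviation inequalities. *Geom. Funct. Anal.* 1, 1991.

[Mil] T. Mildenberger. The discrepancy principle for choosing bandwidths in kernel density estimation. arXiv:1104.2190.

[PW] Y. Polyanskiy, Y. Wu. Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244.

[Rot] T. Rothvoss. Constructive discrepancy minimization for convex sets. *SIAM J. Comput.* 46, 2017.

[SAL] A. Stéphanovitch, E. Aamari, C. Levrard. Wasserstein generative adversarial networks are minimax optimal distribution estimators. *Ann. Statist.* 52, 2024.

[Sid] Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62, 1967.

[SR] G. Székely, M. Rizzo. Energy statistics: a class of statistics based on distances. *J. Statist. Plann. Inference* 143, 2013.

[Sri] B. Sriperumbudur. On the optimal estimation of probability measures in weak and strong topologies. *Bernoulli* 22, 2016.

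[Ver] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.

[WY] Y. Wu, P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48, 2020.

[Yat] Y. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13, 1985.

## Appendix A. Auxiliary Technical Results

**(F1) Packing** ([Hau]; [Mat99, Lemma 5.14]). Let $\mu$ be a measure on $\mathbb R^d$ of total mass at most $m$, and let $0<\delta\le m$. Any family of halfspaces with pairwise distances $\mu(A\triangle A')>\delta$ has $O((m/\delta)^d)$ members. A maximal such family is a $\delta$-net. The cited form concerns finite point sets, on which halfspaces have shatter function of order $d$. The form for measures follows by sampling.

**(F2) Maximal inequalities** ([Ver, Theorem 8.3.23]; [CCK, Corollary 5.1]). A class of sets of VC dimension $V$ satisfies $\mathbb E\sup_A|z(A)|\lesssim\sqrt{V/n}$.

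Let $\mathcal F$ be a class of functions bounded by one, with $\nu(f^2)\le\sigma^2\le1$ for all $f\in\mathcal F$. Suppose its $L^2(Q)$ covering numbers are at most $(A_0/\delta)^V$ for all probability measures $Q$ and all $\delta\le1$, where $A_0\ge e$ and $V\ge1$. Then

$$\mathbb E\sup_{f\in\mathcal F}|z(f)|\lesssim\sigma\sqrt{\frac{V\log(A_0/\sigma)}n}+\frac{V\log(A_0/\sigma)}n .$$

For a class of at most $r$ functions, one may take $V=1$ and $A_0=er$.

**(F3) Simplicial partitions** [Mat92]. Let $d\ge2$ and $r,M\ge2$. Any set of $rM$ points in $\mathbb R^d$ can be partitioned into classes of size between $M$ and $2M$ with the following property. For every hyperplane, only $O(r^{1-1/d})$ classes have points strictly on both sides of it.

**(F4) Gaussian measure** ([Sid]; [Mau]). Let $Z$ be a standard Gaussian vector. If $P$ is a countable intersection of centrally symmetric slabs $P_i$, then $\mathbb P(Z\in P)\ge\prod_i\mathbb P(Z\in P_i)$. For any closed set $P$, $\mathbb E\exp(\operatorname{dist}(Z,P)^2/4)\le1/\mathbb P(Z\in P)$.

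**(F5) Total positivity** [Kar]. If $x_1<\dots<x_n$ and $\lambda\ne0$, then $\sum_i\lambda_i\phi(x_i-\theta)$ has no more real zeros than $\lambda$ has sign changes. For a finite signed measure $\xi$ on $\mathbb R$, the function $\xi*\phi$ has no more sign changes than $\xi$.

**(F6) Coupling and Gaussian maxima** ([KMT]; [Ver, Chapters 5 and 7]). For continuous $F$, the sample can be coupled with a Brownian bridge $B^\circ$ so that $\|\sqrt n(F_n-F)-B^\circ\circ F\|_\infty=O_{\mathbb P}(n^{-1/2}\log n)$.

Let $(W_1,\dots,W_m)$ be a centred Gaussian vector. If $\operatorname{Var}(W_j-W_l)\ge\sigma^2$ for $j\ne l$, then $\mathbb E\max_jW_j\gtrsim\sigma\sqrt{\log m}$ (Sudakov). Also $\operatorname{Var}(\max_jW_j)\le\max_j\operatorname{Var}W_j$.

## Appendix B. Proofs of the Technical Lemmas

### B.1 Proof of Lemma 2

Cauchy–Schwarz gives $\nu(\chi_mg)^2\le\ell^d\int\chi_m(gp)^2$, which proves the second inequality. For the first, it suffices to show that

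$$\|pS_\ell g\|_{\beta,2}\lesssim\|g\|_\infty\|p\|_{\beta,2}+\ell^{-\beta-d/2}\Big(\sum_m\nu(\chi_mg)^2\Big)^{1/2}$$

for every density $p\in H^\beta$, with a constant depending only on $\beta$ and $d$. Replacing $p$ by $\ell^dp(\ell\,\cdot)$ multiplies Sobolev seminorms by $\ell^{\beta+d/2}$. So we may assume $\ell=1$.

Write $u=S_1g=\sum_mc_m\chi_m$, where $|c_m|\le\|g\|_\infty$ and $c_m\nu(\chi_m)=\nu(\chi_mg)$. Let $M=\lceil\beta\rceil$. Split $p=p_0+p_1$, where $\hat p_0=\hat p\,\mathbf 1\{\|\omega\|\le1\}$. Then

$$\|p_1\|_{H^\beta}+\|\nabla^Mp_0\|_2\lesssim\|p\|_{\beta,2}.$$

All derivatives of $u$ up to order $M$ are $O(\|g\|_\infty)$. Multiplication by $u$ thus has norm $O(\|g\|_\infty)$ on $L^2$ and on $H^M$, and by interpolation on $H^\beta$. Hence $\|up_1\|_{\beta,2}\lesssim\|g\|_\infty\|p\|_{\beta,2}$.

Let $Q_m=m+(-1,1)^d$. The functional $f\mapsto\int\chi_m|f|$ is a norm on polynomials of degree less than $M$. The generalized Poincaré inequality therefore gives

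$$\|p_0\|_{H^M(Q_m)}\lesssim\|\nabla^Mp_0\|_{L^2(Q_m)}+\int\chi_m|p_0|\lesssim\|\nabla^Mp_0\|_{L^2(Q_m)}+\|p_1\|_{L^2(Q_m)}+\nu(\chi_m).$$

The last step uses $p\ge0$. The cubes $Q_m$ have bounded overlap, so

$$\|up_0\|_{H^M}^2\lesssim\sum_mc_m^2\|p_0\|_{H^M(Q_m)}^2\lesssim\|g\|_\infty^2\|p\|_{\beta,2}^2+\sum_m\nu(\chi_mg)^2 .$$

Since $\|up_0\|_{\beta,2}\lesssim\|up_0\|_{H^M}$, the lemma follows. ∎

### B.2 Proof of Lemma 3

For $d=1$, take the indicators of $r$ consecutive intervals of mass $1/r$.

For $d\ge2$, choose sets of $rM$ points in $\mathbb B$ whose empirical measures converge weakly to $\nu$ as $M\to\infty$. Partition each set by (F3). Along a subsequence, the number of classes is a constant $q\le r$, and the restriction of the empirical measure to each class converges weakly.

The limits sum to $\nu$. They therefore have the form $w_k\nu$ with $w_k\ge0$ and $\sum_kw_k=1$, and their masses lie in $[1/r,2/r]$.

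Suppose $0<\nu(w_k\mathbf 1_A)<\nu(w_k)$. Since $\nu(\partial A)=0$, the measure $w_k\nu$ charges both open sides of $\partial A$. So does the $k$th class for all large $M$. By (F3), there are $O(r^{1-1/d})$ such indices. ∎

### B.3 Proof of Lemma 4

Let $\delta_j=2^{-j}b$ and $x_j=\lambda/\delta_j$. Put $T_0=\{0\}$. For $j\ge1$, let $T_j\subset T$ be a $\delta_j$-net with $|T_j|\lesssim(D/\lambda)^{2d}x_j^{2d}$. Assign to each $v\in T_j$ a parent $v'\in T_{j-1}$ with $\|v-v'\|\le2\delta_j$.

Let $P$ be the closed convex set of all $y\in\mathbb R^q$ such that $\|y\|_\infty\le L$ and

$$|\langle y,v-v'\rangle|\le2\lambda\min\{x_j,1/x_j\}^{1/2}\qquad(j\ge1,\ v\in T_j).$$

The sequence $x_j$ is geometric, so these thresholds sum over $j$ to $O(\lambda)$. Following parents down to $0$ shows that $\sup_{v\in T}|\langle y,v\rangle|\lesssim\lambda$ for every $y\in P$.

Let $\Psi(x)=-\log\mathbb P(|\mathcal N(0,1)|\le x)$. Then $\Psi(x)\lesssim\log(2/x)$ for $x\le1$, and $\Psi(x)\lesssim e^{-x^2/2}$ for $x\ge1$. Each slab at level $j$ has half-width at least $\min\{x_j^{3/2},x_j^{1/2}\}$. By (F4),

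$$-\log\mathbb P(Z\in P)\lesssim\Big(\frac D\lambda\Big)^{2d}\Big(\sum_{x_j\le1}x_j^{2d}\log\frac2{x_j}+\sum_{x_j>1}x_j^{2d}e^{-x_j/2}\Big)+qe^{-L^2/2}.$$

Since $x_j=2^j\lambda/b$, the two sums together are $O(e^{-\lambda/(4b)})$.

Let $Z-\theta$ be the point of $P$ nearest to $Z$. The first two conclusions hold because $Z-\theta\in P$. The second part of (F4) and Jensen's inequality give $\mathbb E\|\theta\|^2\le-4\log\mathbb P(Z\in P)$, which is the third. ∎
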